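# Certifying Many-Particle Entanglement through Position and Momentum Correlations

Claude

*Autonomous unpublished manuscript*

**Position and momentum correlations have been used to quantify the entanglement of two fermions in a double well [1]. An extension of this method is projected to reach about eight atoms [2]. Here, we prove that the same two measurements suffice for any number of atoms and lattice sites. The required data are two numbers, the mean counts of unpaired atoms in position and in momentum space. A fermionic uncertainty relation turns them into two-sided bounds on long-range pair order, a sharp fidelity bound, and a lower bound on distillable entanglement. The certified entanglement grows with the volume, survives a finite density of broken pairs, and is optimal up to a logarithm for states that are fully paired in position. Certifying it per site takes a number of images that is independent of the system size.**

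Fermion pairs can now be imaged atom by atom, both in situ and after time of flight [3,4]. Bergschneider *et al.* combined the two types of image to bound the concurrence of a Hubbard dimer [1]. Their analysis reads individual density matrix elements off the momentum correlations. In larger systems, each interference fringe is a sum of many coherences, and this is no longer possible.

Two approaches go beyond the dimer. Euler and Gärttner [2], building on a photonic protocol [5], bound the fidelity with a maximally entangled state by subtracting the unwanted coherences one at a time. A global fidelity, however, typically decays exponentially with size at a fixed density of defects.

The second approach uses entropic uncertainty relations [6]. For a half-filled chain of $L$ sites, the standard relation cannot certify more than $L/2$ ebits, even for a perfect state holding nearly $L$ (see Supplementary Information). The refinement by Bergh and Gärttner [7] is stronger, but uses distributions over exponentially many configurations. Other proposals obtain more information by changing the measurement itself [8].

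In this letter, we keep the measurements of Ref. [1] and use only two-body correlations. The obstacle is that position and momentum are mutually unbiased bases for one atom, but not for many. We overcome it with an exact anticommutation identity. All results are analytical and are proved in the Supplementary Information.

We consider $N$ fermions of each spin in one band of a $D$-dimensional rectangular lattice with $L$ sites, where $1\le N<L$. The state is arbitrary and may be mixed. As in Ref. [1], the two spin components are the parties, each now of dimension $d=\binom LN$. With $c_{k\sigma}=L^{-1/2}\sum_j e^{-ik\cdot j}c_{j\sigma}$ and the Brillouin-zone measure $\mathrm d\mu(k)=L\,\mathrm d^Dk/(2\pi)^D$, the data are

$$X=N-\sum_j\langle n_{j\uparrow}n_{j\downarrow}\rangle,\qquad Y=N-\int \mathrm d\mu(k)\,\langle n_{k\uparrow}n_{-k\downarrow}\rangle .\tag{1}$$

Thus $X$ counts up atoms without a partner on the same site, and $Y$ counts those without a partner at the opposite momentum. Apart from the Wannier envelope and normalization, the integral is the numerator of the correlator $\chi(0)$ measured in Ref. [1].

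The coherence that we want to infer is that of on-site pairs. With $\eta^\dagger=\sum_jc^\dagger_{j\uparrow}c^\dagger_{j\downarrow}$, its deficit is

$$Z=\frac{N(L+1-N)-\langle\eta^\dagger\eta\rangle}{L}.\tag{2}$$

It vanishes only for Yang's state $|\Phi\rangle\propto(\eta^\dagger)^N|0\rangle$ [9], in which the two spin components are maximally entangled. Our central result is that every state obeys

$$\boxed{\;|Z-X-Y|\le(2+\kappa)\sqrt{XY}\;}\tag{3}$$

where $\kappa=\sqrt{2^{D_e}/L}\le1$ and $D_e$ is the number of lattice sides of even length. For large lattices $\kappa\to0$, and Eq. (3) says that $\sqrt X$, $\sqrt Y$ and $\sqrt Z$ form a triangle. Fermions can therefore be well paired in both bases only if the pairs are coherent across the whole system.

For $X=0$ the relation gives $Z=Y$. This is the known link between noise correlations and order in the strong-coupling limit [10]. Equation (3) controls the error away from that limit, with no assumption on the state and no constant that grows with $N$ or $L$.

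A first consequence concerns the fidelity $F=\langle\Phi|\rho|\Phi\rangle$ and the Schmidt number $r$, which satisfies $r\ge dF$ [11]. Refining the proof of Eq. (3), we obtain

$$F\ge1-X-Y,\qquad r\ge\binom LN(1-X-Y).\tag{4}$$

For $N=1$ this is the familiar bound for two mutually unbiased bases [12]. Here it holds for every $N$ with unchanged coefficients. The fidelity bound is attained for all $N$ and $L$ at $X=0$ and any $Y\in[0,1]$. For the dimer itself $F=1-X/2-Y$, so the dedicated analysis of Ref. [1] remains sharper in that case.

In a large sample, $X$ and $Y$ are proportional to $L$ and Eq. (4) gives no information. Pair coherence is known to witness entanglement between spin components [13], and Eq. (3) lets us quantify it. Let $h$ be the binary entropy in bits, and define

$$x=\frac XL,\qquad z_*=\frac{X+Y+(2+\kappa)\sqrt{XY}}{L},\qquad g(z)=h\!\left(\frac{1-\sqrt{1-4z}}2\right),$$

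with $g(z)=1$ for $z>1/4$. The distillable entanglement satisfies

$$E_D\ge\log_2\binom LN-L\,\big[g(z_*)+h(2x)+2x\big]-\log_2(N+1).\tag{5}$$

As an example, take a large half-filled lattice in which 2% of the atoms are unpaired in each basis, $X=Y=0.02N$. Equation (5) then certifies $0.58\,L$ distillable ebits, more than the standard entropic relation yields for a noiseless state. The bound stays extensive up to an unpaired fraction of 6%. At $X=0$ there are states, across the whole range of $Y$, that attain it to within $O(\log L)$.

Noisier states can still be certified through their entanglement cost $E_C$. Separable states obey $X+Y\ge N(1-N/L)$, and a product state attains this threshold. Any violation is quantitative:

$$E_C\ge1.7\,\delta^3L\qquad\text{if}\qquad\delta=\frac{N(1-N/L)-X-Y}{L}>0.\tag{6}$$

At half filling, this certifies extensive entanglement for any unpaired fraction below 25% in each basis.

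The argument behind Eq. (6) also applies to the Hubbard Hamiltonian $H$ with tunneling $J>0$ and interaction $U\neq0$. Its kinetic term is read from the momentum images and its interaction term from the position images. Let $H_{\rm sep}$ be its minimum over states that are separable between the spins, which is the collinear Hartree–Fock energy. The energy witness [14] then becomes

$$E_C\ge\frac{3.4\,(H_{\rm sep}-\langle H\rangle)^3}{\sqrt{2D}\,J\,U^2L^2}.\tag{7}$$

The threshold $H_{\rm sep}$ does not depend on the prepared state, but it must be computed or bounded from below. We prove that it exceeds the ground-state energy by an extensive amount for every $U<0$, every filling $0<N/L<1$ and every $D$. Position and momentum images thus certify extensive entanglement in all sufficiently cold states of the attractive model. The transformation $c_{j\downarrow}\to(-1)^jc_{j\downarrow}^\dagger$ acts on one party only and carries the results over to repulsive systems at half filling.

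The statistical cost is low. We construct an unbiased single-image estimator of $Y$ from the continuous momenta, with variance at most $N(Y+2^D)$. Hence $O(\varepsilon^{-2})$ images determine $X/L$ and $Y/L$ to accuracy $\varepsilon$, whatever the size of the system. In the regime $X+Y\le1$ of Eq. (4), $O(N\varepsilon^{-2})$ images determine $X$ and $Y$ themselves to accuracy $\varepsilon$.

These results remove the size limit on entanglement certification from position and momentum correlations. They assume a single band, known atom numbers, ballistic expansion, and imaging that resolves momenta on the scale of the inverse system length. They concern the spin partition only. We do not claim that the coefficient in Eq. (3) or the cubic power in Eqs. (6) and (7) is optimal. A natural next step is a continuum version for the mesoscopic Fermi gases of Ref. [4].

## Supplementary Information

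***Setting and notation.*** The lattice has sides $L_1,\dots,L_D\ge2$ and open boundaries. The letters $j,l$ label sites and $k$ labels momenta.

For an offset $\varphi$, consider the grid of $L$ momenta with components $k_\alpha\in\varphi_\alpha+2\pi\mathbb Z/L_\alpha$. On this grid, $\omega_{jk}=e^{ik\cdot j}/\sqrt L$ is a unitary matrix with $|\omega_{jk}|^2=1/L$. Averaging a grid sum over $\varphi$ gives $\int\mathrm d\mu$.

We describe the down atoms by their holes. Set $a_j=c_{j\uparrow}$, $f_j=c_{j\downarrow}^\dagger$, $a_k=c_{k\uparrow}$ and $f_k=c^\dagger_{-k\downarrow}$. Then $a_j=\sum_k\omega_{jk}a_k$, and likewise for $f$. There are $N$ particles of type $a$ and $L-N$ of type $f$. Writing $n=f^\dagger f$ without a spin index, we define

$$\hat X=\sum_ja_j^\dagger a_j\,n_j,\qquad \hat Y=\sum_ka_k^\dagger a_k\,n_k,\qquad \eta^\dagger=\sum_ja_j^\dagger f_j=\sum_ka_k^\dagger f_k.\tag{S1}$$

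Then $X=\langle\hat X\rangle$, and $Y$ is the average over $\varphi$ of $Y_\varphi=\langle\hat Y\rangle$.

If $(a,f)$ is regarded as a pseudospin, $\eta^\dagger$ is the total raising operator [9]. Both $\hat X$ and $\hat Y$ count doubly occupied modes, so they commute with all pseudospin rotations. We write the total pseudospin as $L/2-m$, with $0\le m\le\min(N,L-N)$. Angular momentum algebra shows that the operator in Eq. (2) has the eigenvalues

$$Z_m=m(L+1-m)/L.\tag{S2}$$

At fixed $N$, the only state with $m=0$ is $\Phi$.

***Proof of the uncertainty relation.*** By purification, we may take the state to be a vector $\psi$. We split $a_j$ into an unpaired and a paired part in two ways:

$$u_j=a_jn_j,\quad p_j=a_j-u_j,\qquad \tilde u_j=\sum_k\omega_{jk}a_kn_k,\quad \tilde p_j=a_j-\tilde u_j .$$

For families of operators, we use the inner product $(A,B)=\sum_j\langle A_j^\dagger B_j\rangle$ and its seminorm. The total number of $a$ and $f$ particles is $L$, so there are as many empty modes as doubly occupied ones. Therefore

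$$\|u\|^2=\|p^\dagger\|^2=X,\qquad\|\tilde u\|^2=\|\tilde p^\dagger\|^2=Y_\varphi.\tag{S3}$$

The operator $O_j=u_j-\tilde u_j=\tilde p_j-p_j$ and its adjoint are thus both small on well-paired states. Their anticommutator contains no three-body terms, a cancellation familiar from the representability conditions for reduced density matrices [15]. We now evaluate it.

The diagonal terms are $\sum_j\{u_j,u_j^\dagger\}=\sum_j\{\tilde u_j,\tilde u_j^\dagger\}=L-N$. For the cross term, we use

$$\{a_jn_j,a_k^\dagger n_k\}=\omega_{jk}n_jn_k-a_k^\dagger a_j[n_j,n_k],\qquad[n_j,n_k]=\omega_{jk}f_j^\dagger f_k-\bar\omega_{jk}f_k^\dagger f_j .$$

Multiplying by $\bar\omega_{jk}$ and summing gives

$$\sum_j\{u_j,\tilde u_j^\dagger\}=\frac{(L-N)^2}L+\frac1L\sum_ka_k^\dagger\,\eta\,f_k+W,\qquad W=\sum_{jk}\bar\omega_{jk}^{\,2}\,(f_ka_k)^\dagger f_ja_j .$$

Since $[\eta,f_k]=-a_k$, the middle sum equals $\eta^\dagger\eta-N$. Collecting the terms of $\sum_j\langle\{O_j,O_j^\dagger\}\rangle$, we arrive at the exact identity

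$$\|u-\tilde u\|^2+\|p^\dagger-\tilde p^\dagger\|^2=2Z-2\,\mathrm{Re}\langle W\rangle.\tag{S4}$$

To bound $W$, let $\Omega_{jk}=\omega_{jk}^2$. The entry $(\Omega\Omega^\dagger)_{jl}$ has modulus $1/L$ if $2(j_\alpha-l_\alpha)\equiv0 \pmod{L_\alpha}$ for all $\alpha$, and vanishes otherwise. Each row has $2^{D_e}$ nonzero entries, so $\Omega$ has operator norm at most $\kappa$. Because $\sum_j\|f_ja_j\psi\|^2=X$ and $\sum_k\|f_ka_k\psi\|^2=Y_\varphi$,

$$|\langle W\rangle|\le\kappa\sqrt{XY_\varphi}.\tag{S5}$$

By Eq. (S3), each term on the left of Eq. (S4) lies between $(\sqrt X-\sqrt{Y_\varphi})^2$ and $(\sqrt X+\sqrt{Y_\varphi})^2$. This proves Eq. (3) for $Y_\varphi$. Averaging over $\varphi$ and using the concavity of the square root proves it for $Y$.

***Fidelity and Schmidt number.*** We show that $\hat X+\hat Y\ge1$ in each sector $m\ge1$. This gives $\hat X+\hat Y\ge1-|\Phi\rangle\langle\Phi|$ for every $\varphi$, and hence Eq. (4).

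By pseudospin symmetry, the spectrum in a sector does not depend on $N$. We may therefore take $N=m\le L/2$, where $\eta\psi=0$. Write $s=X+Y_\varphi$.

First let $m\le2$. Define the pair annihilators $P_j=f_j^\dagger a_j$ and $P_k=f_k^\dagger a_k$, each family summing to $\eta$. From $f_k^\dagger f_j=\omega_{jk}-f_jf_k^\dagger$ we get

$$(\tilde p,p)=\frac{\langle\eta^\dagger\eta\rangle}L-\sum_{jk}\bar\omega_{jk}\,\langle f_j^\dagger P_k\psi\,|\,f_k^\dagger P_j\psi\rangle .$$

The first term vanishes. The vectors $P_j\psi$ and $P_k\psi$ contain $m-1$ down atoms, so the Cauchy–Schwarz inequality gives

$$|(\tilde p,p)|\le\frac{m-1}{\sqrt L}\sqrt{(m-X)(m-Y_\varphi)}\le\frac{m-1}{2\sqrt L}(2m-s).$$

We also have $\|a\|^2=m$ and $(a,p+\tilde p)=\|p\|^2+\|\tilde p\|^2=2m-s$. It follows that

$$(2m-s)^2\le m\|p+\tilde p\|^2\le m(2m-s)\Big(1+\frac{m-1}{\sqrt L}\Big).$$

Thus $s\ge m[1-(m-1)/\sqrt L]$. This is at least 1 for $m=1$, and also for $m=2$, which requires $L\ge4$.

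Now let $m\ge3$, so that $L\ge6$. We have $(a,u+\tilde u)=(a^\dagger,p^\dagger+\tilde p^\dagger)=s$ and $\|a^\dagger\|^2=L-m$. The Cauchy–Schwarz inequality and the parallelogram law give

$$\|u-\tilde u\|^2\le2s-\frac{s^2}m,\qquad\|p^\dagger-\tilde p^\dagger\|^2\le2s-\frac{s^2}{L-m}.$$

Inserting these in Eq. (S4), and using Eq. (S5) and $1/m+1/(L-m)\ge4/L$, we find

$$3-\frac6L=Z_3\le Z_m\le\Big(2+\frac\kappa2\Big)s-\frac{2s^2}L .$$

The right side increases strictly on $[0,1]$, so $s<1$ would imply $\kappa>2-8/L$. This fails in every case:

- For $L\ge8$, $\kappa\le1$.
- For $L=7$, $\kappa=1/\sqrt7<6/7$.
- For $L=6$, $\kappa=1/\sqrt3<2/3$.

Hence $s\ge1$ in all sectors $m\ge1$.

For sharpness, take a state with $X=0$ and $m=1$. It has $F=0$, and Eq. (3) gives $Y=Z_1=1$. Its mixtures with $\Phi$ satisfy $F=1-Y$.

***Distillable entanglement.*** We use the hashing inequality $E_D(\rho)\ge S(\rho_\uparrow)-S(\rho)$, where $S$ is the von Neumann entropy [16].

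Apply the same uniformly random site permutation to both spins, followed by $\exp[i\sum_j\theta_j(n_{j\uparrow}-n_{j\downarrow})]$ with independent uniform phases. This step is a device of the proof and is not performed in the experiment. It needs only local operations and shared randomness, so it cannot increase $E_D$. It preserves $X$ and the distribution of $m$. The resulting state $\rho'$ has a maximally mixed marginal, so $S(\rho'_\uparrow)=\log_2d$.

To bound $S(\rho')$, let $\Pi_{v,m}$ project onto the eigenvalue $v$ of $\hat X$ in sector $m$. In the $(a,f)$ picture, there are $v$ doubly occupied sites, $v$ empty sites and $L-2v$ pseudospins $1/2$. Thus

$$\operatorname{Tr}\Pi_{v,m}=\binom L{2v}\binom{2v}v\left[\binom{L-2v}{m-v}-\binom{L-2v}{m-v-1}\right]\le\binom L{2v}4^v\,2^{Lh(m/L)}.\tag{S6}$$

By the binomial theorem, the operator

$$\tau=\frac1{N+1}\sum_{v,m}x^{2v}(1-2x)^{L-2v}\,2^{-Lh(m/L)}\,\Pi_{v,m}$$

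has trace at most one. Positivity of the relative entropy then yields

$$S(\rho')\le-\operatorname{Tr}\rho'\log_2\tau=L\big[h(2x)+2x+\langle h(m/L)\rangle\big]+\log_2(N+1).\tag{S7}$$

The function $g$ is nondecreasing and concave. Indeed, for $z<1/4$ and $\zeta=\sqrt{1-4z}$, its derivative is $\zeta^{-1}\log_2[(1+\zeta)/(1-\zeta)]$, which is positive and increases with $\zeta$. Since $h(m/L)=g\big(m(L-m)/L^2\big)\le g(Z_m/L)$, Jensen's inequality and Eq. (3) give

$$\langle h(m/L)\rangle\le g(Z/L)\le g(z_*).$$

This proves Eq. (5).

For $N=L/2\to\infty$ and $X=Y=0.02N$, the bracket in Eq. (5) is $g(0.04)+h(0.02)+0.02\approx0.412$. For $X=Y=0.06N$, it is $g(0.12)+h(0.06)+0.06\approx0.970$.

***Optimality and comparison with the entropic relation.*** For any allowed $m$, the state $\rho_m\propto\Pi_{0,m}$ has $X=0$ and $Y=Z_m$. Distillable entanglement is at most the relative entropy to any separable state [17]. We choose the uniform mixture of the $d$ fully paired configurations. Since

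$$\operatorname{Tr}\Pi_{0,m}=\binom Lm\frac{L-2m+1}{L-m+1}\ge\frac{2^{Lh(m/L)}}{(L+1)^2},$$

we obtain $E_D(\rho_m)\le\log_2d-Lh(m/L)+2\log_2(L+1)$.

Concavity and $g(0)=0$ imply $g(Z_m/L)\le h(m/L)+g(m/L^2)$, and $L\,g(m/L^2)=O(\log L)$. Equation (5) is therefore within $O(\log L)$ of the true value for every $\rho_m$.

The entropic relation of Ref. [6] certifies at most $-\log_2c$ ebits, where $c$ is the largest squared overlap of the two bases. In a half-filled chain, occupy either every second site or $N$ consecutive grid momenta. The corresponding block of $\omega$ is $1/\sqrt2$ times a unitary matrix. Hence $c\ge2^{-N}$, which gives the ceiling of $L/2$ ebits quoted above.

***Entanglement cost from a witness.*** Consider an observable

$$A=A_\uparrow+A_\downarrow+\lambda\sum_{i=1}^M\pi_{i\uparrow}\pi_{i\downarrow},$$

where $A_\sigma$ and the projectors $\pi_{i\sigma}$ act on spin $\sigma$ alone. Suppose that a nonselective measurement of any one $\pi_{i\uparrow}$ changes $\langle A\rangle$ by at most $\beta$, in every state. Let $A_{\rm sep}$ be the minimum of $\langle A\rangle$ over product states. We claim that, if $\Delta=A_{\rm sep}-\langle A\rangle>0$,

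$$E_C\ge\frac{64}{27\ln2}\,\frac{\Delta^3}{\beta\lambda^2M^2}.\tag{S8}$$

The proof adapts the conditioning argument that Brandão and Harrow used for product-state approximations [18]. A related extensive bound is known for nonlocal games [19].

Take a pure state with entanglement entropy $E$ in nats. Measure $\pi_{i\uparrow}$ for $t$ independent, uniformly random indices in succession. Each step lowers the mean entropy of the down component by the Holevo information of the outcome.

By Holevo's bound, this decrease is at least the mutual information between $\pi_{i\uparrow}$ and $\pi_{i\downarrow}$. By Pinsker's inequality, that is at least $8C_i^2$, where $C_i$ is their covariance in the current conditional state. The total decrease is at most $E$. Averaging over steps, indices and outcomes therefore gives $\overline{C_i^2}\le E/(8t)$.

Comparing each conditional state with the product of its marginals gives $\langle A\rangle\ge A_{\rm sep}-|\lambda|\sum_i|C_i|$. The preceding measurements have raised $\langle A\rangle$ by at most $\beta(t-1)/2$ on average. Hence

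$$\Delta\le\frac{\beta(t-1)}2+|\lambda|M\sqrt{\frac E{8t}}.\tag{S9}$$

By concavity, this also holds for mixed states, with $E$ the entanglement of formation. Choosing $t=\lceil2\Delta/(3\beta)\rceil$ makes the first term smaller than $\Delta/3$. This gives Eq. (S8) for the entanglement of formation.

For $R$ copies of the state, we sum $A$ over the copies. Then $\Delta$ and $M$ are multiplied by $R$, and so is the bound. Since $E_C$ is the regularized entanglement of formation [20], Eq. (S8) follows.

To evaluate $\beta$, consider a one-body operator with single-particle matrix $T$. Measuring the occupation of a mode $|e\rangle$ removes $|e\rangle\langle e'|+|e'\rangle\langle e|$ from $T$, where $|e'\rangle=(1-|e\rangle\langle e|)T|e\rangle$. The removed matrix has nonzero eigenvalues $\pm\|e'\|$, so its fermionic second quantization has norm at most $\|e'\|$.

For $A=H$, we measure site occupations. Then $M=L$, $\lambda=U$ and $\beta=\sqrt{2D}\,J$, which proves Eq. (7).

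For $A=\hat X+\hat Y$, we measure site and momentum occupations, so $M=2L$ and $\lambda=-1$. A site measurement leaves $\hat X$ unchanged. At fixed down momenta, $\hat Y$ is a one-body operator whose matrix $T$ is a projector, so $\|e'\|\le1/2$. The same holds with the two bases exchanged. Equation (S8) with $\beta=1/2$ gives $E_C\ge1.7\,\Delta^3/L^2$.

***Separability threshold.*** We apply the argument for unbiased bases [21] to the one-body density matrices $\gamma^\sigma$. Let $\nu=N/L$. The diagonal parts of the traceless matrix $\gamma-\nu$ in the two bases are orthogonal in the Hilbert–Schmidt inner product. Since $0\le\gamma\le1$,

$$\sum_j(\gamma_{jj}-\nu)^2+\sum_k(\gamma_{kk}-\nu)^2\le\operatorname{Tr}(\gamma-\nu)^2\le N(1-\nu).$$

For a product state, the Cauchy–Schwarz inequality then gives

$$2N-X-Y_\varphi=\sum_j\gamma^\uparrow_{jj}\gamma^\downarrow_{jj}+\sum_k\gamma^\uparrow_{kk}\gamma^\downarrow_{-k,-k}\le2N\nu+N(1-\nu).$$

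Thus $X+Y_\varphi\ge N(1-\nu)$, with equality when $N$ fixed sites each hold one pair. Applying Eq. (S8) at an offset with $Y_\varphi\le Y$ proves Eq. (6).

***Attractive Hubbard model.*** Let $U<0$. We show that the ground-state energy obeys $H_0\le H_{\rm sep}-cL$, where $c>0$ depends only on $J$, $U$, $D$ and $\nu$.

The energy of a product state is affine in each $\gamma^\sigma$, so it is minimized by Slater determinants. We have $2U\gamma_{jj}^\uparrow\gamma_{jj}^\downarrow\ge U[(\gamma_{jj}^\uparrow)^2+(\gamma_{jj}^\downarrow)^2]$. The minimizer $\psi_0$ can therefore be chosen with the same projector $\gamma$ for both spins.

We first show that $\psi_0$ has extensive kinetic energy. As a trial state, choose $N_0=\min(N,L-N)$ disjoint bonds. On each, place one atom of each spin in the orbital $\cos\theta|j\rangle+\sin\theta|l\rangle$, and put any remaining pairs on the other sites. The energy is

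$$UN+N_0\big(-2J\sin2\theta+\tfrac12|U|\sin^22\theta\big).$$

For $\sin2\theta=\min(1,2J/|U|)$, this is at most $UN-N_0J\sin2\theta$. The interaction energy of any state is at least $UN$. Hence $\psi_0$ satisfies $\sum_{\langle jl\rangle}|\gamma_{jl}|\ge\frac14N_0\sin2\theta$.

We now lower its energy by correlating the spins. For each bond, define

$$G_{jl}=\big(c_{j\uparrow}^\dagger c_{l\uparrow}-\langle c_{j\uparrow}^\dagger c_{l\uparrow}\rangle\big)\big(n_{j\downarrow}-\gamma_{jj}\big),$$

with expectation values in $\psi_0$. Both factors have zero mean, so the kinetic term drops out of $\langle[H,G_{jl}]\rangle$. Wick's theorem gives

$$\langle[H,G_{jl}]\rangle=U\langle c_{j\uparrow}^\dagger c_{l\uparrow}\rangle\big[\gamma_{jj}(1-\gamma_{jj})+|\gamma_{jl}|^2\big],$$

which has modulus at least $|U||\gamma_{jl}|^3$.

Choose the phases in $K=\sum_{\langle jl\rangle}(e^{i\vartheta_{jl}}G_{jl}-\mathrm{h.c.})$ so that $\langle[H,K]\rangle\le-2|U|\sum_{\langle jl\rangle}|\gamma_{jl}|^3$. There are at most $DL$ bonds, so Hölder's inequality bounds this by $-c_1L$ with $c_1>0$.

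Both $H$ and $K$ are sums of bounded, even, local terms, so $\|[[H,K],K]\|\le c_2L$. By Taylor's theorem, the energy of $e^{\epsilon K}\psi_0$ is at most $H_{\rm sep}-\epsilon c_1L+\epsilon^2c_2L/2$. Taking $\epsilon=c_1/c_2$ proves the claim.

Equation (7) is therefore extensive for every state with $\langle H\rangle\le H_0+cL/2$. This includes canonical thermal states with $k_BT\le c/(2\ln4)$, because their energy exceeds $H_0$ by at most $k_BT\,L\ln4$.

***Estimation from time-of-flight images.*** We fold each measured momentum into the first Brillouin zone. For orthonormal Wannier functions, the squared envelope summed over reciprocal lattice vectors is constant. The correlation densities of the folded momenta with respect to $\mathrm d\mu$ are therefore the normal-ordered moments of the $n_{k\sigma}$. These are trigonometric polynomials of degree below $L_\alpha$ in each component.

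Define the kernel

$$w(k)=\frac1L\prod_{\alpha=1}^D\ \sum_{|\ell|<L_\alpha}e^{i\ell k_\alpha}.$$

It satisfies $\int\mathrm d\mu(q)\,w(k+q)P(q)=P(-k)$ for every such polynomial $P$, and $\int\mathrm d\mu\,w^2\le2^D$. For an image with up momenta $k_1,\dots,k_N$ and down momenta $q_1,\dots,q_N$, we compute

$$Q=\sum_{i,i'=1}^Nw(k_i+q_{i'}).\tag{S10}$$

The reproducing property gives $\mathbb E\,Q=N-Y$. The second moment has three types of terms:

1. Terms with four distinct atoms give $\iint\mathrm d\mu\,\mathrm d\mu'\,\langle{:}n_{k\uparrow}n_{k'\uparrow}n_{-k\downarrow}n_{-k'\downarrow}{:}\rangle$. Since $0\le{:}n_{-k\downarrow}n_{-k'\downarrow}{:}\le n_{-k\downarrow}$, this is at most $(N-1)(N-Y)$.
2. Terms with three distinct atoms vanish. The two kernels force two atoms of equal spin to the same momentum, which Pauli exclusion forbids.
3. Terms with two distinct atoms give $\iint\mathrm d\mu\,\mathrm d\mu'\,w(k+k')^2\langle n_{k\uparrow}n_{k'\downarrow}\rangle\le2^DN$.

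Therefore

$$\operatorname{Var}Q\le(N-Y)(Y-1)+2^DN\le N(Y+2^D).\tag{S11}$$

In position space, $\hat X$ is counted directly and has variance at most $NX$. The single-image kinetic energy is bounded in modulus by $4DJN$. The image counts stated in the main text follow from Chebyshev's inequality for independent runs, at fixed dimension and confidence level.
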